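\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A universal bound for the blow-up time of a supercritical\\ heat equation with general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of $\partial_tu=\Delta u+f(u)$ in dimension $N\ge3$, where $f$ is convex and $f(s)/s^p$ is nondecreasing for some $p>(N+2)/(N-2)$. Neither symmetry nor an upper bound on the growth of $f$ is assumed. We prove that blow-up happens early or not at all. Put $F(s)=\int_s^\infty d\tau/f(\tau)$. If the initial function lies below a small multiple of $F^{-1}(|x|^2)$ outside a ball of radius $R$ in $\R^N$, then either the solution blows up by the time $CR^2$, or it is global and satisfies
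\[
u(x,t)\le F^{-1}(|x|^2+t),\qquad t\ge CR^2 .
\]
The constant $C$ depends only on $N$ and $p$. A corresponding alternative holds for all nonnegative data in every smooth bounded star-shaped domain. In both settings global solutions are bounded, while threshold solutions blow up in finite time and eventually become classical again.
\end{abstract}

\noindent{\bf Keywords}: nonlinear heat equation, supercritical nonlinearity, blow-up time, universal bounds, threshold solutions

\noindent{\bf 2020 MSC}: 35K58, 35B44, 35B45, 35B33

\section{Introduction}
Let $N\ge3$ and consider
\begin{equation}\label{eq:P}
\begin{cases}
\partial_tu=\Delta u+f(u),& x\in\Omega,\ t>0,\\
u=0,& x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x)\ge0,& x\in\Omega,
\end{cases}
\end{equation}
with $u_0\in L^\infty(\Omega)$. Here either $\Omega=\R^N$, or $\Omega$ is a smooth bounded domain which is star-shaped, that is, its outer normal $n$ satisfies $x\cdot n\ge0$. We write $T=T(u_0)$ for the maximal existence time of the classical solution. Our standing assumptions are
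\begin{gather}
f\in C^1([0,\infty))\ \text{is convex},\qquad f(0)=0,\qquad f>0\ \text{in }(0,\infty),\label{eq:f1}\\
s^{-p}f(s)\ \text{is nondecreasing in $(0,\infty)$ for some}\ p>p_S:=\frac{N+2}{N-2}.\label{eq:f2}
\end{gather}
Under these conditions
\[
F(s):=\int_s^\infty\frac{d\tau}{f(\tau)}
\]
is a decreasing bijection of $(0,\infty)$.

The study of global solvability for \eqref{eq:P} in $\R^N$ goes back to Fujita \cite{Fu}. For $f(u)=u^p$, Lee and Ni \cite{LN} identified $|x|^{-2/(p-1)}$ as the critical decay of the data. Fujishima and Ioku \cite{FI} extended this to nonlinearities without scale invariance, under assumptions on $f'F$ near zero. They showed that the datum $F^{-1}(\gamma^{-1}(|x|^2+1))$ gives a global solution for small $\gamma$ and blow-up for large $\gamma$. Their global solutions lie below a quasi self-similar supersolution from the start. The comparison principle gives no such control when the datum has a small tail but is large on a bounded set, and this is where the boundary between global existence and blow-up lies.

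The behavior on this boundary was first investigated by Ni, Sacks and Tavantzis \cite{NST}. For $f(u)=u^p$ with $p>p_S$, radial solutions were treated by intersection comparison (see \cite{GV,MM} and the book \cite{QS}). Without symmetry, Chou, Du and Zheng \cite{CDZ} and Blatt and Struwe \cite{BS} proved that global solutions in bounded convex domains decay, so that threshold solutions blow up. Souplet \cite{So} extended this to $\R^N$ under decay assumptions on the data. These results allow sign-changing solutions. They give a bound after a waiting time, where both the bound and the time depend on a norm of $u_0$ \cite[Remark~3.2(ii)]{So}. The case of nonconvex domains is posed as an open problem in \cite[Remark~3.2(iv)]{So}. Bounds independent of the data are a well-known feature of the subcritical range $p<p_S$ (see \cite{Q,QS}).

Much less is known for general supercritical $f$. Boundedness of global radial solutions in a ball was proved in \cite{CFG,FK} under conditions on the asymptotic behavior of $f$. Quittner and Souplet \cite{QS2} proved, for general convex $f$, that solutions lying suitably below a global solution are bounded. This leaves open the threshold solutions themselves.

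Our aim is to treat every $f$ satisfying \eqref{eq:f1} and \eqref{eq:f2}, and to show that the waiting time depends neither on the size of the data nor on $f$. We begin with the Cauchy problem.

\begin{Theorem}\label{T1}
Let $\Omega=\R^N$, $p>p_S$ and $\alpha\in(0,1]$. There exist $\eps_*>0$ and $C_*>0$, depending only on $N$, $p$ and $\alpha$, with the following property. Let $f$ satisfy \eqref{eq:f1} and \eqref{eq:f2}, and suppose that, for some $R>0$,
\begin{equation}\label{eq:tail}
u_0(x)\le\eps_*F^{-1}(|x|^2)\qquad\text{for }|x|\ge R.
\end{equation}
Then either $T\le C_*R^2$, or $T=\infty$ and
\[
u(x,t)\le\alpha F^{-1}(|x|^2+t)\qquad\text{for }x\in\R^N,\ t\ge C_*R^2.
\]
\end{Theorem}

There is no restriction on the size of $u_0$ in $B_R$. In a bounded domain no condition on $u_0$ remains, and we obtain a parabolic counterpart of Pohozaev's nonexistence theorem. Let $\lambda_1$ be the first Dirichlet eigenvalue of $\Omega$.

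\begin{Theorem}\label{T2}
Let $\Omega$ be smooth, bounded and star-shaped, and let $p>p_S$. There exists $T_*=T_*(N,p,\Omega)$ such that, for every $f$ satisfying \eqref{eq:f1} and \eqref{eq:f2} and every nonnegative $u_0\in L^\infty(\Omega)$, either $T\le T_*$, or $T=\infty$ and
\[
\|u(t)\|_{L^\infty(\Omega)}\le F^{-1}(1)\,e^{-\lambda_1(t-T_*)}\qquad\text{for }t\ge T_*.
\]
\end{Theorem}

These two results determine the behavior at the threshold.

\begin{Theorem}\label{T3}
Let $f$ satisfy \eqref{eq:f1} and \eqref{eq:f2}, and let $0\le\varphi\in L^\infty(\Omega)$, $\varphi\not\equiv0$. If $\Omega=\R^N$, assume that $\varphi(x)=o(F^{-1}(|x|^2))$ as $|x|\to\infty$. Let $u^\lambda$ be the solution with $u_0=\lambda\varphi$. Then there is $\lambda^*\in(0,\infty)$ such that:
\begin{enumerate}
\item[\rm(i)] if $\lambda<\lambda^*$, then $u^\lambda$ is global and $\|u^\lambda(t)\|_\infty=o(F^{-1}(t))$ as $t\to\infty$;
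\item[\rm(ii)] if $\lambda\ge\lambda^*$, then $u^\lambda$ blows up in finite time;
\item[\rm(iii)] $\lim_{\lambda\uparrow\lambda^*}u^\lambda$ is a global solution of the integral equation for \eqref{eq:P} which extends $u^{\lambda^*}$. It is classical for large $t$ and decays as in {\rm(i)}.
\end{enumerate}
\end{Theorem}

\begin{Remark}\rm
The case $f(u)=u^p$ shows the role of each hypothesis. If $p\le p_S$ and $\Omega$ is a ball, there are global threshold solutions \cite{GV,QS}, so finite blow-up times can be arbitrarily large. Positive steady states in an annulus show that star-shapedness cannot be dropped. The positive radial steady states in $\R^N$ show that $\eps_*$ must be small. The order $R^2$ is forced by scaling. Finally, by Theorem~\ref{T3}(ii), a waiting time is necessary.
\end{Remark}

The proofs in \cite{CDZ,BS,So} rest on the principle that small scale-invariant energy implies regularity. Such a principle is not to be expected here. For instance, if $N\ge4$ and $f(s)/s^{(N+1)/(N-3)}$ tends slowly to infinity, a bubble in $N-1$ variables can concentrate along a line at very little cost in energy. We show instead that the region where energy concentrates has to shrink at a definite speed, however large or small that energy is. The model is Brakke's comparison with spheres in mean curvature flow \cite{Bra}.

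For this we need the stress-energy tensor to be nonnegative up to lower order terms (Proposition~\ref{P:stress}). The proof compares intervals of superlevel sets on parallel lines. This idea is taken from the recent proof of the Lane--Emden conjecture \cite{OAI} (see also \cite{Le}), and is close to continuous Steiner symmetrization \cite{Bro}. Here we need it for a nonstationary function, relative to a background, and up to the boundary. It leads to a bound for the energy by the square of an $L^1$ norm (Proposition~\ref{P:energy}). For large solutions this bound removes the dependence on the data. For small ones it drives a De Giorgi iteration which removes the concentration altogether (Proposition~\ref{P:clear}).

Section~2 contains the scaling, two elementary lemmas and the inequality for the stress-energy tensor. The estimates behind a moving sphere are derived in Section~3. We prove Theorems~\ref{T1} and \ref{T2} in Section~4. In Section~5 we prove Theorem~\ref{T3} and give examples.

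\section{Preliminaries}
We use the notation
\[
U:=F^{-1},\qquad \beta:=\frac1{p-1},\qquad d:=N-\frac{2(p+1)}{p-1}=N-2-4\beta>0 .
\]
Constants $C,c>0$ may depend on $N$, $p$ and $\Omega$, but never on $f$ or $u_0$. We use the standard local $L^1$--$L^\infty$, gradient and Schauder estimates for linear parabolic equations \cite{LSU}.

By \eqref{eq:f2} we have $F(s)\le\beta s/f(s)$, and $s^{p-1}F(s)=\int_1^\infty s^pf(s\tau)^{-1}d\tau$ is nonincreasing. Hence
\begin{equation}\label{eq:U}
U(t)\le U(s)\le(t/s)^\beta U(t)\quad(0<s\le t),\qquad
f(\lambda U(t))\le\beta\lambda^p\,\frac{U(t)}t\quad(0<\lambda\le1).
\end{equation}
Convexity gives $f'(s)\le f(2s)/s$. So we can fix $\kappa=\kappa(p)\in(0,1/2)$ such that
\begin{equation}\label{eq:kappa}
f'(s)\le\frac1{2t}\qquad\text{for }0\le s\le\kappa U(t).
\end{equation}
For $r>0$ put
\begin{equation}\label{eq:scale}
u_r(x,t):=\frac{u(rx,r^2t)}{U(r^2)},\qquad f_r(s):=\frac{r^2f(U(r^2)s)}{U(r^2)}.
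\end{equation}
Then $u_r$ solves the equation with nonlinearity $f_r$. This function again satisfies \eqref{eq:f1} and \eqref{eq:f2}, and $U$ is replaced by $U_r(t)=U(r^2t)/U(r^2)$. Thus the class of equations is scale invariant, although its members are not. We call $f$ \emph{normalized} if $U(1)=1$. Every $f_r$ is normalized. A normalized $f$ satisfies $f(s)\le\beta s^p$ on $[0,1]$ and $f'\le1/2$ on $[0,\kappa]$.

\begin{Lemma}\label{L:mass}
Let $f$ be normalized and $0\le t<T-1$. If $\Omega=\R^N$, then $\int_{B_1(y)}u(x,t)\,dx\le C$ for every $y$. If $\Omega$ is bounded, then $\int_\Omega u(x,t)\operatorname{dist}(x,\partial\Omega)\,dx\le C$.
\end{Lemma}

\begin{proof}
This is Kaplan's argument (see \cite{QS}). Since $1=F(1)\ge1/f(2)$, we have $f(s)\ge(s/2)^p$ for $s\ge2$. Let $\phi_1$ be the first eigenfunction of $B_2(y)$ or of $\Omega$, with $\int\phi_1=1$. By Jensen's inequality, $z=\int u\phi_1$ satisfies $z'\ge f(z)-Cz$. As $z$ is finite on $[t,t+1]$, we get $z(t)\le C$.
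\end{proof}

\begin{Lemma}\label{L:super}
Let $\Omega=\R^N$ and $\alpha\in(0,1]$. There is $\alpha'=\alpha'(N,p,\alpha)\in(0,\kappa]$ such that, if $u(x,t_0)\le\alpha'U(|x|^2+t_0)$ in $\R^N$ for some $t_0\in(0,T)$, then $T=\infty$ and $u(x,t)\le\alpha U(|x|^2+t)$ for $t\ge t_0$.
\end{Lemma}

\begin{proof}
For $0\le\gamma<N/2$ and $0<s<t$ we have $e^{(t-s)\Delta}(|\cdot|^2+s)^{-\gamma}\le C(|x|^2+t)^{-\gamma}$. Also $U(z')\le U(z)(1+(z/z')^\beta)$ for all $z,z'>0$, and $1+\beta<N/2$. Therefore
\[
e^{(t-t_0)\Delta}U(|\cdot|^2+t_0)+\int_{t_0}^te^{(t-s)\Delta}\frac{U(|\cdot|^2+s)}{|\cdot|^2+s}\,ds\le C_0U(|x|^2+t).
\]
We may decrease $\alpha$ so that $C_0\beta\alpha^{p-1}\le1/2$. If $\alpha'\le\alpha/(2C_0)$, then by \eqref{eq:U} all Picard iterates starting at time $t_0$ stay below $\alpha U(|x|^2+t)$.
\end{proof}

We turn to the stress-energy tensor. Let $O\subset\R^N$ be open. Let $u,v,h\in C^2(\overline\Omega\cap O)$ be nonnegative and vanish on $\partial\Omega$, and let $g\ge0$ be convex on $[0,\infty)$. Assume that, for some $\delta\ge0$,
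\[
u=v+h,\qquad h+|\nabla h|\le\delta,\qquad g=0\ \text{on }[0,2\delta].
\]
The case $h=0$, $\delta=0$ is allowed. Set $G(s):=\int_0^sg$ and
\begin{equation}\label{eq:S}
b:=\Delta v+g(u),\qquad \en:=\tfrac12|\nabla v|^2-G(u),\qquad S:=\en\,\mathrm{Id}-\nabla v\otimes\nabla v .
\end{equation}

\begin{Proposition}\label{P:stress}
Let $A$ be a compactly supported field of nonnegative symmetric matrices with $\|A\|_{W^{1,\infty}}\le1$. Let $\theta\in(0,1)$, and suppose that $O$ contains the closed $\theta^{N+2}$-neighborhood of $\operatorname{supp}A$. Then, with $C$ independent of $g$ and $\delta$,
\[
\int_\Omega S:A\ge-C\theta\Big[\int_{\Omega\cap O}\big(|\nabla v|^2+G(u)+b^2\big)+\int_{\partial\Omega\cap O}|\nabla v|^2\Big]-C\theta^{-3N-5}\int_{\Omega\cap O}v^2 .
\]
\end{Proposition}

\begin{proof}
Let $B=B_1$ and fix a nonzero radially nonincreasing $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$. Suppose first that $\overline B\subset O$, and put
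\[
Y:=\|v\|_{L^2(\Omega\cap B)}+\|b\|_{L^2(\Omega\cap B)}+\|\nabla v\|_{L^2(\partial\Omega\cap B)},\qquad Z:=Y+\|\nabla v\|_{L^2(\Omega\cap B)}.
\]
We claim that, for every unit vector $\nu$,
\begin{equation}\label{eq:ball}
\int_\Omega\eta^2S(\nu,\nu)\ge-C\theta Z^2-C\theta^{-N-1}Y^2,
\end{equation}
with the same $C$ for all translates of the domains $\ell^{-1}\Omega$, $0<\ell\le1$. We may assume $Y>0$.

\emph{Step 1: potentials.} Extend $u,v,h,b$ by zero outside $\Omega$. Let $K$ be the Newtonian kernel, and write $\|\phi\|_*:=\|\nabla K*\phi\|_2$ for the $\dot H^{-1}(\R^N)$ norm. Set
\[
\rho:=\eta g(u),\qquad \tilde b:=\eta b+2\operatorname{div}(v\nabla\eta)-v\Delta\eta,\qquad \mu:=\eta|\nabla v|\,\mathcal H^{N-1}|_{\partial\Omega}.
\]
Then $-\Delta(\eta v)=\rho-\tilde b-\mu$ in $\R^N$, so that
\[
w:=K*\rho=\eta v+y_1+y_2,\qquad y_1:=K*\tilde b,\quad y_2:=K*\mu .
\]
The Sobolev and trace inequalities give $\|\tilde b\|_*+\|\mu\|_*\le CY$, and $\|D^2y_1\|_2=\|\tilde b\|_2\le CZ$. Moreover $\int\rho=\int\tilde b+\int d\mu$ and $\int\rho v=\int_\Omega\eta v(b-\Delta v)$. Hence
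\begin{equation}\label{eq:pot}
\|\nabla w-\eta\nabla v\|_2+\int\rho\le CY,\qquad \|\rho\|_*\le CZ,\qquad\int\rho v\le CZ^2 .
\end{equation}
If $\Omega$ is bounded, $y_2$ is a single layer potential with Lipschitz density. So $y_2\in H^2(\Omega)$, and the interior trace of $q:=|\nabla y_2|$ satisfies $\|q\|_{L^2(\partial\Omega)}\le CY$ with a dilation invariant constant (see \cite{Ve}). Since $q$ is subharmonic in $\Omega$ and $0\le\eta v\in H_0^1(\Omega)$,
\[
\int_\Omega(\rho-\tilde b)q=\int_\Omega\nabla(\eta v)\cdot\nabla q+\int q\,d\mu\le CY^2 .
\]
As $\|q\|_2\le CY$, it follows that
\begin{equation}\label{eq:y2}
\int\rho|\nabla y_2|\le CYZ .
\end{equation}

\emph{Step 2: intervals.} Fix a unit vector $\omega$ and choose coordinates with $\omega=e_1$. Let $V_{s,\tau}:=\{u>s\}\cap\{\eta>\tau\}$, so that
\[
\rho=\int_0^\infty\!\!\int_0^1\mathbf 1_{V_{s,\tau}}\,g'(s)\,d\tau\,ds .
\]
For $x\in V_{s,\tau}$, consider the component of $V_{s,\tau}\cap(x+\R\omega)$ containing $x$, and let $\xi(x,s,\tau)$ be the first coordinate of its midpoint. Write $x_1\rho=J+J'$, where $J$ and $J'$ are obtained by inserting the factors $x_1-\xi$ and $\xi$, respectively, in the last integral.

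We show that $\int J'\partial_1w\le0$. Expand $w=K*\rho$ in the same layers and use that $\partial_1K$ is odd. Then $\int J'\partial_1w$ is a superposition, with nonnegative weights, of the quantities
\[
\tfrac12(\xi_I-\xi_{I'})\int_I\int_{I'}\partial_1K(x-x')\,dx_1'\,dx_1 ,
\]
where $I,I'$ are intervals with midpoints $\xi_I,\xi_{I'}$ on distinct lines parallel to $\omega$. All integrals converge absolutely, because $\rho$ is bounded with compact support. As a function of $z=\xi_I-\xi_{I'}$, the integral $\int_I\int_{I'}K$ is a convolution of three even functions which are nonincreasing in $|z|$. It therefore has the same property, and each of the above quantities is nonpositive. By integration by parts,
\begin{equation}\label{eq:int1}
\int_{\R^N}\big(\tfrac12|\nabla w|^2-(\partial_1w)^2\big)=-\int x_1\rho\,\partial_1w\ge-\int J\,\partial_1w .
\end{equation}

Let $I(x,s)$ be the component of $\{u>s\}\cap B\cap(x+\R\omega)$ containing $x$, and put
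\[
L_\omega(x):=\eta(x)\int_0^{u(x)}|I(x,s)|\,g'(s)\,ds .
\]
Then $|J|\le L_\omega\le2\rho$. Only levels $s>2\delta$ contribute. Fix such an $s$ and an interval $I=I(x,s)$. The function $\phi:=\eta(u-s)$ is nonnegative on $I$ and vanishes at its ends, and $I_\tau:=I\cap\{\eta>\tau\}$ is an interval. Integration by parts and the one-dimensional coarea formula give
\[
-\int_0^1\!\!\int_{I_\tau}(x_1-\xi)\partial_1\phi\,dx_1d\tau
=\int_I\eta\phi-\int_0^1\frac{|I_\tau|}2\sum_{\partial I_\tau}\phi\,d\tau
\ge\int_I\eta\phi-\frac{|I|}2\int_I\phi|\partial_1\eta| .
\]
On $I$ we have $2\delta<s<u\le2v$. Hence $\phi\le2\eta v$ and $|\partial_1(\eta v-\phi)|=|\partial_1(\eta(s-h))|\le Cv$. Sum over the intervals, integrate over the lines and against $g'(s)\,ds$, and use $\int_0^u(u-s)g'(s)\,ds=G(u)$. This yields
\[
-\int J\,\partial_1(\eta v)\ge\int\eta^2G(u)-C\int L_\omega v .
\]
Together with \eqref{eq:y2} and \eqref{eq:int1}, we obtain
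\begin{equation}\label{eq:int2}
\int_{\R^N}\big(\tfrac12|\nabla w|^2-(\partial_\omega w)^2-\eta^2G(u)\big)\ge-C\int L_\omega(v+|\nabla y_1|)-CYZ .
\end{equation}

\emph{Step 3: averaging over directions.} Let $\Sigma:=\{\omega\in\mathbb S^{N-1}:|\omega-\nu|<\theta\}$. By polar coordinates centered at $x$ and H\"older's inequality, the mean of $|I(x,s)|$ over $\omega\in\Sigma$ is at most $C\theta^{-1}|\{u>s\}\cap B|^{1/N}$. For $m:=\delta+\theta^{-N}Y$, Chebyshev's inequality gives $|\{u>m\}\cap B|\le\theta^{2N}$. So the mean $\overline L$ of $L_\omega$ over $\Sigma$ satisfies
\[
\overline L\le C\theta\rho+2\rho_0,\qquad\rho_0:=\eta\,g(\min\{u,m\})\le\rho .
\]
If $\rho_0\not\equiv0$, then $m>2\delta$, and so $m\le2\theta^{-N}Y$. Since $g(s)/s$ is nondecreasing, $\rho_0v\le\rho_0u\le m\rho$. Thus, in every case,
\[
\int\rho_0v\le C\theta^{-N}Y^2,\qquad\|\rho_0\|_*^2\le\int\rho_0w\le C\theta^{-N}Y^2+CY\|\rho_0\|_* .
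\]
In particular $\|\rho_0\|_*\le C\theta^{-N/2}Y$. Using \eqref{eq:pot} and $\|\nabla|\nabla y_1|\|_2\le CZ$, we find
\[
\int\overline L\,(v+|\nabla y_1|)\le C\theta Z^2+C\theta^{-N}Y^2+C\theta^{-N/2}YZ .
\]
Now average \eqref{eq:int2} over $\Sigma$. Replacing $\omega$ by $\nu$ and $\nabla w$ by $\eta\nabla v$ costs at most $C\theta Z^2+CYZ$. Young's inequality then gives \eqref{eq:ball}.

\emph{Step 4: superposition.} Let $\ell:=\theta^{N+2}$ and $y\in\operatorname{supp}A$. Apply \eqref{eq:ball} to $v(y+\ell\,\cdot)$, $h(y+\ell\,\cdot)$ and $\ell^2g$, with $\nu$ running through the eigenvectors of $A(y)$. We get
\[
\int_\Omega\eta\Big(\frac{x-y}\ell\Big)^2S(x):A(y)\,dx\ge-C\theta\int|\nabla v|^2-C\theta^{-N-1}\Big[\int(\ell^{-2}v^2+\ell^2b^2)+\ell\int_{\partial\Omega}|\nabla v|^2\Big],
\]
where the integrals on the right are restricted to $B_\ell(y)$. Multiply by $\ell^{-N}\|\eta\|_2^{-2}$ and integrate in $y$. The left side becomes $\int S:A_\ell$ for a mollification $A_\ell$ with $|A_\ell-A|\le C\ell$. Since $|S|\le C(|\nabla v|^2+G(u))$, the proposition follows.
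\end{proof}

\section{Estimates behind a moving sphere}
We call a polynomial $\psi(x,t)$ a \emph{barrier} if $\{(x,t)\in\overline\Omega\times[0,\infty):\psi\ge0\}$ is compact and, for $t\ge0$,
\begin{equation}\label{eq:barrier}
D^2\psi\le2\,\mathrm{Id}\quad\text{and}\quad\Delta\psi-\partial_t\psi\ge2N-d\quad\text{in }\Omega,\qquad\partial_n\psi\ge0\quad\text{on }\partial\Omega .
\end{equation}
Apart from compactness, the model is $|x|^2+dt-R^2$, which is positive outside a shrinking sphere. Put
\[
D_a:=\{(x,t)\in\overline\Omega\times[0,\infty):\psi(x,t)>a\},
\]
and let $D_a(t)$ be its section at time $t$. In this section constants may also depend on $\psi$. Let $\varrho(x):=\min\{1,\operatorname{dist}(x,\partial\Omega)\}$, with $\varrho=1$ if $\Omega=\R^N$.

\begin{Proposition}\label{P:energy}
For every barrier there are $\Lambda\ge2$, $k$ and $C$ with the following property. Let $0\le a<a'\le1$ and $\delta\ge0$. Let $g\ge0$ be convex, with $sg(s)\ge(p+1)G(s)$ and $g=0$ on $[0,\Lambda\delta]$. Let $v,h\in C^{2,1}(\overline{D_a})$ be nonnegative and vanish on $\partial\Omega$, put $u=v+h$, and assume that
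\[
|\partial_tv-\Delta v-g(u)|\le v,\qquad h+|\nabla h|+|\partial_th|\le\delta\qquad\text{in }D_a .
\]
Then
\[
\iint_{D_{a'}}\big(|\nabla v|^2+v^2+ug(u)\big)\le C(a'-a)^{-k}(\mathcal M^2+\mathcal I),
\]
where $\mathcal M:=\sup_t\int_{D_a(t)}v\varrho\,dx$ and $\mathcal I:=\int_{D_a(0)}(|\nabla v|^2+v^2)(x,0)\,dx$.
\end{Proposition}

\begin{proof}
We use the notation \eqref{eq:S} and write $g=g(u)$ and $v_t=b+r$, so that $|r|\le v$. Note that $\delta g\le ug/\Lambda$ and $\operatorname{div}S=-b\nabla v-g\nabla h$. For functions $\phi$ and vector fields $X$ vanishing outside $D_a$, integration by parts gives
\begin{align}
\iint\phi(|\nabla v|^2-vg)&=\frac12\int\phi v^2\Big|_{t=0}+\frac12\iint(\phi_t+\Delta\phi)v^2+\iint\phi vr,\label{eq:I1}\\
\iint\phi v_tb&=\int\phi\,\en\Big|_{t=0}+\iint\big(\phi_t\en-v_t\nabla v\cdot\nabla\phi-\phi gh_t\big),\label{eq:I2}\\
\int_\Omega S:DX&=\int_\Omega(b\nabla v+g\nabla h)\cdot X-\frac12\int_{\partial\Omega}|\nabla v|^2X\cdot n .\label{eq:I3}
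\end{align}
Put $E(s):=\iint_{D_s}(|\nabla v|^2+v^2+ug)$ and $V(s):=\iint_{D_s}v^2$, and let $a\le s<s+\sigma\le1$.

Take a cutoff $\zeta$ vanishing outside $D_s$, with $\zeta=1$ on $D_{s+\sigma/4}$ and $|\nabla\zeta|+|\zeta_t|\le C/\sigma$. Use \eqref{eq:I2} with $\phi=\zeta^2$. Then use \eqref{eq:I3} with $X=\zeta^2n$, where $n$ is extended smoothly. By Young's inequality,
\begin{equation}\label{eq:b}
\iint\zeta^2b^2+\int\!\!\int_{\partial\Omega}\zeta^2|\nabla v|^2\le C\sigma^{-2}E(s)+C\mathcal I .
\end{equation}

Next take $\phi=\Phi(\psi)$ with $\Phi(z):=(z-s-\sigma/2)_+^4$, and write $\Phi'$ for $\Phi'(\psi)$. Then $\phi+|\nabla\phi|\le C\Phi'$. Combine \eqref{eq:I2} with \eqref{eq:I3} for $X=\nabla\phi$. The boundary term has a favorable sign by \eqref{eq:barrier}, and $v_tb\ge-v^2$. Hence, for $\theta\in(0,1)$,
\begin{equation}\label{eq:upper}
\iint(S:D^2\phi-\phi_t\en)\le C\mathcal I+\theta E(s)+\frac C\theta V(s)+\frac C\Lambda\iint\Phi'ug .
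\end{equation}
Let $A:=\Phi''(\psi)\nabla\psi\otimes\nabla\psi$, $m:=\Delta\psi-\psi_t$ and $c_0:=d/(2(N-d))$. Since $G\le ug/(p+1)$,
\begin{equation}\label{eq:e}
\en\ge\frac{|\nabla v|^2}{N-d}+\frac{|\nabla v|^2-ug}{p+1}.
\end{equation}
As $m/(N-d)-2\ge2c_0$, it follows from \eqref{eq:barrier} that
\begin{align*}
S:D^2\phi-\phi_t\en&\ge S:A+\Phi'\,(m\en-2|\nabla v|^2)\\
&\ge S:A+c_0\Phi'\,(|\nabla v|^2+ug)+\Phi'\Big(c_0+\frac m{p+1}\Big)(|\nabla v|^2-ug).
\end{align*}
By \eqref{eq:I1} and $u=v+h$, the integral of the last term is at least $-CV(s)-C\Lambda^{-1}\iint\Phi'ug$.

For $\theta\le c\sigma$ we estimate $\int S:A$ at each time by Proposition~\ref{P:stress}, with $O=\{\psi(\cdot,t)>s+\sigma/4\}$, and then use \eqref{eq:b}. Here $\|A\|_{W^{1,\infty}}\le C$, after cutting $A$ off away from $\overline\Omega$ if $\Omega$ is bounded. Fix $\Lambda$ so large that the terms containing $\Lambda^{-1}$ are absorbed. Since $\Phi'\ge\sigma^3/2$ on $D_{s+\sigma}$, \eqref{eq:upper} becomes
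\begin{equation}\label{eq:step}
\sigma^3E(s+\sigma)\le C\theta\sigma^{-2}E(s)+C\theta^{-3N-5}V(s)+C\mathcal I .
\end{equation}

For $0<\ell\le c\sigma$ we also have
\begin{equation}\label{eq:nash}
V(s+\sigma)\le C\ell^2E(s)+C\ell^{-N-2}\mathcal M^2 .
\end{equation}
Indeed, cover $D_{s+\sigma}(t)$ by balls of radius $\ell$ with bounded overlap. If a ball is within distance $\ell$ of $\partial\Omega$, use Poincar\'e's inequality on a fixed multiple of it, together with the boundary condition. On the other balls $\varrho\ge\ell$, and we use Poincar\'e's inequality with the mean value.

Now apply \eqref{eq:step} with $s+\sigma$ in place of $s$ and $\theta=c\sigma^5$. Then apply \eqref{eq:nash}, with $\ell$ a small multiple of a sufficiently high power of $\sigma$. We arrive at
\[
E(s+2\sigma)\le\tfrac12E(s)+C\sigma^{-k}(\mathcal M^2+\mathcal I)\qquad\text{for }a\le s<s+2\sigma\le a' .
\]
Since $E(a)<\infty$, the standard iteration lemma \cite[Chapter~V, Lemma~3.1]{Gi} completes the proof.
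\end{proof}

From now on, a \emph{solution on} $[t',t'']$ means a time translate of a solution of \eqref{eq:P}, restricted to a compact subinterval of $(0,T)$. Take $v=u$, $g=f$ and $\delta=0$ in Proposition~\ref{P:energy}, and use Lemma~\ref{L:mass}. If $f$ is normalized, $D_0\subset\{t<t_0\}$, and $u$ is a solution on $[0,t_0+1]$, we obtain
\begin{equation}\label{eq:univ}
\iint_{D_1}\big(|\nabla u|^2+u^2+uf(u)\big)\le C+C\int_{D_0(0)}(|\nabla u|^2+u^2)(x,0)\,dx .
\end{equation}

The next result takes the place of $\eps$-regularity. Put $\widehat D_a:=D_a\cup\big(D_a(0)\times(-\frac12,0]\big)$.

\begin{Proposition}\label{P:clear}
For every barrier there are $\eps_1>0$ and $C$ with the following property. Let $f$ be normalized, let $D_0\subset\{t<t_0\}$, and let $u$ be a solution on $[-\frac12,t_0]$. If
\[
u\le\kappa\quad\text{in }\widehat D_0\cap\{t\le0\},\qquad\eps:=\iint_{\widehat D_0}(u+f(u))\le\eps_1,
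\]
then $u\le C\eps$ in $D_1$.
\end{Proposition}

\begin{proof}
Write $f=f_0+g$, where $f_0(s):=f(\min\{s,\kappa\})$ and $g:=(f-f(\kappa))_+$. The function $f_0$ is nondecreasing with Lipschitz constant at most $1$. The function $g$ is convex and $g(s)/s^p$ is nondecreasing, so $sg\ge(p+1)G$. Set
\[
a_j:=\tfrac34-2^{-j-1},\qquad a_j':=\tfrac12(a_j+a_{j+1}),\qquad m_j:=\iint_{D_{a_j}}g(u)\qquad(j\ge0).
\]
Let $h_j$ be the bounded solution of
\[
\partial_th_j-\Delta h_j=f_0(h_j)+(1-\mathbf 1_{D_{a_j}})g(u)
\]
with the boundary condition of \eqref{eq:P} and $h_j=u$ at $t=-\frac12$. Then $h_j=u$ for $t\le0$, and $0\le h_j\le h_{j+1}\le u$ by comparison. The function $v_j:=u-h_j$ satisfies
\[
0\le\partial_tv_j-\Delta v_j-\mathbf 1_{D_{a_j}}g(u)\le v_j .
\]
Hence $\|v_j(t)\|_{L^1(\Omega)}\le Cm_j$ at all times occurring in $D_0$.

In $\widehat D_{a_j}$ we have $\partial_th_j-\Delta h_j=f_0(h_j)$, and the $L^1$ norm of $h_j$ on this set is at most $\eps\le1$. Consider a backward parabolic cylinder of radius $c2^{-j}$ with vertex in $D_{a_j'}$, intersected with $\overline\Omega\times\R$. The local linear estimates bound the $C^{5/2,5/4}$ norm of $h_j$ there by $C^{j+1}\eps$. For $j\ge1$ the same holds for $h_{j-1}$. Since $0\le h_j-h_{j-1}\le v_{j-1}$, interpolation with $L^1$ gives $\|h_j-h_{j-1}\|_{C^{2,1}(D_{a_j'})}\le C^jm_{j-1}^\gamma$ for some $\gamma=\gamma(N)\in(0,1)$. Summing, we get
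\begin{equation}\label{eq:h}
h_j+|\nabla h_j|+|\partial_th_j|\le C_1\eps+\sum_{i=1}^jC_1^{\,i}\,m_{i-1}^\gamma\qquad\text{in }D_{a_j'} .
\end{equation}
Whenever the right side is at most $\delta:=\kappa/\Lambda$, Proposition~\ref{P:energy} applies to $v_j$ and $h_j$ with $a=a_j'$, $a'=a_{j+1}$ and $\mathcal I=0$. Since $ug(u)\ge\kappa g(u)$, it gives, after enlarging $C_1\ge1$,
\begin{equation}\label{eq:dg}
m_{j+1}\le C_1^{\,j+1}m_j^2 .
\end{equation}

Let $Q:=(2C_1)^{1/\gamma}$. We claim that $m_j\le\eps Q^{-j}$ if $\eps_1$ is small. This is clear for $j=0$. If it holds up to $j$, the right side of \eqref{eq:h} is at most $3C_1\eps^\gamma\le\delta$. Then \eqref{eq:dg} gives the claim for $j+1$, provided $\eps_1Q^2\le1$.

Consequently $g(u)=0$ in $\widehat D_{3/4}$. There $\partial_tu-\Delta u\le u$, and the local $L^1$--$L^\infty$ estimate yields $u\le C\eps$ in $D_1$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and \ref{T2}}
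We start with the bounded domain, where the sphere can enter from outside.

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{eq:scale} with $r=1$ we may assume that $f$ is normalized. Let $\Omega\subset B_R$ and put
\[
t_1:=\frac{R^2+4}d,\qquad t_2:=d(t_1+1)^2,\qquad\psi:=|x|^2-R^2-1+dt-\frac{t^2}{(t_1+1)^2}.
\]
This is a barrier with $D_0(0)=\emptyset$, $D_0\subset\{t<t_2\}$ and $D_1\supset\overline\Omega\times[t_1,t_1+1]$. Applying \eqref{eq:univ} to time translates of $u$, we obtain
\[
\int_s^{s+1}\!\!\int_\Omega\big(|\nabla u|^2+uf(u)\big)\le C\qquad\text{for }t_1<s<T-t_2-1 .
\]
Use the notation \eqref{eq:S} with $v=u$ and $g=f$. Each such interval $(s,s+1)$ contains a time at which $|\int_\Omega\en|\le C$, and $\frac d{dt}\int_\Omega\en=-\|u_t\|_2^2$. So, if $j\in\mathbb N$ and $T>t_1+(j+1)t_2+3$, then
\begin{equation}\label{eq:diss}
\int_{t_1+2}^{t_1+2+jt_2}\|u_t\|_2^2\,dt\le C,
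\end{equation}
with $C$ independent of $j$.

Now use \eqref{eq:I3} with $X=x$, together with \eqref{eq:e} and $\int(|\nabla u|^2-uf(u))=-\int uu_t$. As $\Omega$ is star-shaped,
\[
\frac d{N-d}\|\nabla u\|_2^2\le\int_\Omega u_t\Big(x\cdot\nabla u+\frac N{p+1}u\Big)\le C\|u_t\|_2\|\nabla u\|_2 .
\]
Hence $\int_\Omega(|\nabla u|^2+uf(u))\le C\|u_t\|_2^2$. Also $f(u)\le\beta u+uf(u)$. Therefore the interval in \eqref{eq:diss} contains an interval $(s,s+t_2)$ with
\[
\int_s^{s+t_2}\!\!\int_\Omega(u+f(u))\le Cj^{-1/2}.
\]
For large $j$, Proposition~\ref{P:clear} gives $\|u(s+t_1)\|_\infty\le Cj^{-1/2}$.

The Dirichlet heat semigroup has norm at most $Ce^{-\lambda_1t}$ on $L^\infty(\Omega)$, and $f(u)\le\beta u^p$ for $u\le1$. Fix $j=j(N,p,\Omega)$ large. Duhamel's formula then shows that $T=\infty$ and $\|u(t)\|_\infty\le e^{-\lambda_1(t-s-t_1)}$ for $t\ge s+t_1$. We may take $T_*:=2t_1+(j+1)t_2+3$.
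\end{proof}

In the rest of this section $\Omega=\R^N$. The sphere now has to start in a region where $u$ is known to be small. The next three lemmas provide such a region. The first is a weighted energy estimate in the spirit of \cite{GK}. Put $W(x):=\exp(-\sqrt{1+|x|^2})$.

\begin{Lemma}\label{L:weight}
Let $L\ge1$ and let $u$ be a solution on $[0,L+3]$. Let $0\le\zeta(x)\le1$ satisfy $\zeta=1$ in $B_1$ and $\|\zeta\|_{C^2}\le C(N)$. Then
\[
\Big(\int_0^L\!\!\int_{B_L}(u+f(u))\Big)^2\le C_L\mathcal R,
\]
where
\[
\mathcal R:=\int W\zeta^2(|\nabla u|^2+u^2)\Big|_{t=0}+\int_0^{L+3}\!\!\int_{\operatorname{supp}\nabla\zeta}W(|\nabla u|^2+u^2).
\]
\end{Lemma}

\begin{proof}
Let $\tau:=L+3-t$, $\chi:=W\zeta^2$, $k\ge3$, and
\[
P_1:=\iint\tau^k\chi u_t^2,\qquad P_2:=\iint\tau^{k-1}\chi|\nabla u|^2,\qquad P_3:=\iint\tau^{k-2}\chi u^2 ,
\]
the integrals being over $\R^N\times(0,L+3)$. We have $|\nabla\chi|^2/\chi+|\Delta\chi|\le C\chi+CW\mathbf 1_{\operatorname{supp}\nabla\zeta}$. Fix $\vartheta\in(2/(p+1),1)$. With $v=u$ and $g=f$, use \eqref{eq:I2} for $\phi=\tau^k\chi$, then \eqref{eq:e}, and then \eqref{eq:I1} for $\phi=\tau^{k-1}\chi$. This gives
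\[
\vartheta P_1+\Big(\frac k{N-d}-C_L\Big)P_2\le\frac k{p+1}\Big(\frac{k-1}2+C_L\Big)P_3+C_{k,L}\mathcal R,
\]
with $C_L$ independent of $k$. Expanding $\iint\tau^k\chi(u_t-\frac{k-1}{2\tau}u)^2\ge0$, we also get
\[
P_1\ge\tfrac14(k-1)^2P_3-C_{k,L}\mathcal R .
\]
Since $\vartheta/4>1/(2(p+1))$, a large choice of $k$ yields $P_3\le C_L\mathcal R$. So $u^2\le C_L\mathcal R$ at some point of $B_1\times(L+1,L+2)$. By Duhamel's formula and the positivity of the heat kernel, the value of $u$ at this point is at least $c_L\int_0^L\int_{B_L}(u+f(u))$.
\end{proof}

\begin{Lemma}\label{L:stay}
There are $R_0$, $T_0\ge2$ and $\eps_2\in(0,\kappa)$, depending only on $N$ and $p$, with the following property. If $f$ is normalized, $u$ is a solution on $[-1,T_0]$, and $u\le\eps_2$ in $B_{R_0}\times[-1,0]$, then $u(0,2)\le4^{-\beta}\kappa$.
\end{Lemma}

\begin{proof}
For each $H>0$, the function $\psi_H:=H-|x|^2-4Nt$ is a barrier. Let $L:=8N+2$ and $H:=4N(L+3)+3$. By the gradient estimate, $u+|\nabla u|\le C\eps_2$ in $B_{R_0-1}$ at $t=0$. Applying \eqref{eq:univ} with translates of $\psi_H$, we obtain
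\[
\int_0^{L+3}\!\!\int_{B_1(y)}(|\nabla u|^2+u^2)\le C\qquad\text{for }|y|\le R':=R_0-\sqrt H-1 .
\]
In Lemma~\ref{L:weight} take $\zeta=1$ in $B_{R'-1}$ and $\zeta=0$ outside $B_{R'}$. Then $\mathcal R\le C\eps_2^2+CR_0^Ne^{-R_0}$. For the barrier $\psi_L$ we have $(0,2)\in D_1$ and $\widehat D_0\subset B_L\times(-1,L)$. If $R_0$ is large and $\eps_2$ is small, Proposition~\ref{P:clear} gives the conclusion.
\end{proof}

\begin{Lemma}\label{L:linear}
Let $f$ be normalized, $T>3$, $\ell\ge1$ and $0\le\eps\le\kappa/3$. If $u_0\le\eps$ in $B_\ell(x)$ and $u\le\kappa U(t)$ in $B_\ell(x)\times(0,2]$, then $u(x,t)\le3\eps+Ce^{-c\ell^2}$ for $0<t\le2$.
\end{Lemma}

\begin{proof}
The function $\eps e^{t/2}\le3\eps$ is a supersolution on $[0,2]$. By convexity and \eqref{eq:kappa}, the function $z:=t^{-1/2}(u-\eps e^{t/2})_+$ is subcaloric in $B_\ell(x)\times(0,2]$. Since $u$ is bounded, $u\le\eps+O(t)$ locally uniformly in $B_\ell(x)$. Thus $z$ has zero initial values. Test the inequality for $z$ with the backward heat kernel multiplied by a cutoff which equals $1$ in $B_{\ell/2}(x)$. This gives
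\[
z(x,t)\le Ce^{-c\ell^2}\int_0^2\!\!\int_{B_\ell(x)}s^{-1/2}u(y,s)\,dy\,ds .
\]
By Lemma~\ref{L:mass} the integral is at most $C\ell^N$.
\end{proof}

\begin{Proposition}\label{P:ext}
There are $R_1$, $T_1$ and $\eps_3>0$, depending only on $N$ and $p$, with the following property. Let $f$ be normalized, $T>T_1$, and
\begin{equation}\label{eq:tail1}
u_0(x)\le\eps U(|x|^2)\qquad\text{for }|x|\ge1,
\end{equation}
where $\eps\le\eps_3$. Then
\[
u(x,t)\le C(\eps+e^{-c|x|^2})U(|x|^2)\le\kappa\qquad\text{for }|x|\ge R_1,\ 0<t\le2 .
\]
\end{Proposition}

\begin{proof}
Let $T_1:=T_0+2$. We claim that, for a large constant $H$,
\begin{equation}\label{eq:cone}
u(x,t)\le\kappa U(t)\qquad\text{for }|x|\ge1+H\sqrt t,\ 0<t\le2 .
\end{equation}
This holds for small $t$, because $u$ is bounded and $U(t)\to\infty$ as $t\to0$. So it suffices to prove it at a time $t\le2$, assuming it on $(0,t/2]$.

Let $|x|\ge1+H\sqrt t$, $r:=\sqrt t/2\le1$ and $y:=x/r$. As $2-\sqrt2>1/2$, in $B_{H/2}(y)$ we have $u_r(\cdot,0)\le\eps_3$ and $u_r(\cdot,s)\le\kappa U_r(s)$ for $0<s\le2$. Take $H\ge4R_0$ large and $\eps_3$ small. Lemma~\ref{L:linear} gives
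\[
u_r\le3\eps_3+Ce^{-cH^2}\le\eps_2\qquad\text{in }B_{H/4}(y)\times[1,2].
\]
By Lemma~\ref{L:stay} and \eqref{eq:U}, $u_r(y,4)\le4^{-\beta}\kappa\le\kappa U_r(4)$. This is \eqref{eq:cone}.

For large $|x|$ we can now apply Lemma~\ref{L:linear} with $\ell=|x|/2$. The assertion follows, since $U(|x|^2/4)\le4^\beta U(|x|^2)$ and $|x|^{-2\beta}\le U(|x|^2)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Replacing $u$ by $u_R$, we may assume that $f$ is normalized and that \eqref{eq:tail1} holds with $\eps=\eps_*$. Every $u_r$ with $r\ge1$ inherits these properties. The argument uses the solution only up to a time depending on $N$, $p$ and $\alpha$. We let $C_*$ exceed this time and assume $T>C_*$.

\emph{Step 1: choice of the barrier.} Put $t_1:=((R_1+1)^2+3)/d$ and $t_*:=t_1+2$. Let $\alpha'$ be as in Lemma~\ref{L:super}. Apply Proposition~\ref{P:ext} to $u_{\sqrt{t_*}}$. For $L$ large and $\eps$ small, it gives
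\begin{equation}\label{eq:far}
u(x,t)\le C(\eps+e^{-c|x|^2})U(|x|^2)\le\alpha'U(|x|^2+t_*)\qquad\text{for }|x|\ge L-1,\ 0<t\le t_* .
\end{equation}
The same holds for $u_r$ and $U_r$ when $r\ge1$. Fix this $L$ and define
\[
\psi:=|x|^2-(R_1+1)^2+dt-\Big(\frac{|x|^2+(2N+4)t}{L^2+(2N+4)t_*}\Big)^2 .
\]
For $t\ge0$, the function $(|x|^2+(2N+4)t)^2$ is convex in $x$, and its time derivative is at least its Laplacian. So $\psi$ is a barrier. It satisfies
\[
D_0(0)\subset\{|x|>R_1+1\},\qquad D_1\supset\overline{B_L}\times[t_1,t_1+1].
\]
From here on constants may depend on $\alpha$, but not on $r$ or $\eps$.

\emph{Step 2: a universal energy bound.} By Proposition~\ref{P:ext} and the gradient estimate, $u+|\nabla u|\le C$ in $D_0(0)$ at time $1$. Apply \eqref{eq:univ} to $u(\cdot,1+\cdot)$. We find $s\in[t_*-1,t_*]$ such that
\[
\int_{B_L}(|\nabla u|^2+u^2)(x,s)\,dx\le C .
\]
By \eqref{eq:far} and the gradient estimate, $u+|\nabla u|\le C(\eps+e^{-c|x|^2})$ outside $B_L$ at time $s$.

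\emph{Step 3: smallness at a larger scale.} Let $r^2\ge2t_*$. Since $U(r^2)\ge r^{-2\beta}$, Step~2 gives
\[
\int W(|\nabla u_r|^2+u_r^2)\Big|_{t=s/r^2}\le Cr^{4\beta}(r^{2-N}+r^2\eps^2)\le C(r^{-d}+r^N\eps^2).
\]
Apply Lemma~\ref{L:weight} with $\zeta=1$ from the time $s/r^2\le1/2$, on a cylinder large enough to cover $\widehat D_0$ shifted by one unit of time. For $\tilde u:=u_r(\cdot,1+\cdot)$ we obtain
\[
\iint_{\widehat D_0}(\tilde u+f_r(\tilde u))\le C(r^{-d/2}+r^{N/2}\eps).
\]
By Proposition~\ref{P:ext}, $\tilde u\le\kappa$ in $\widehat D_0\cap\{t\le0\}$. Choose first $r$ large and then $\eps=\eps_*$ small. Proposition~\ref{P:clear} yields
\[
u_r(x,t_*)\le\alpha'(L^2+t_*)^{-\beta}\le\alpha'U_r(|x|^2+t_*)\qquad\text{for }|x|\le L .
\]
By \eqref{eq:far} for $u_r$, the bound $u_r(x,t_*)\le\alpha'U_r(|x|^2+t_*)$ holds in all of $\R^N$. Lemma~\ref{L:super} now shows that $T=\infty$ and $u(x,t)\le\alpha U(|x|^2+t)$ for $t\ge r^2t_*$.
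\end{proof}

\section{Applications}
\begin{proof}[Proof of Theorem~\ref{T3}]
By comparison, $\mathcal G:=\{\lambda\ge0:T(\lambda\varphi)=\infty\}$ is an interval containing $0$. It is bounded by Lemma~\ref{L:mass}. Let $\lambda^*:=\sup\mathcal G$.

If $\Omega=\R^N$, then for each $\alpha$ a single $R$ makes \eqref{eq:tail} valid for all $\lambda\le\lambda^*+1$. So in both settings there is $t_0$ such that, for these $\lambda$, we have $\lambda\in\mathcal G$ if and only if $T(\lambda\varphi)>t_0$. By continuous dependence on the data, this is an open condition. Hence $\lambda^*>0$ and $\mathcal G=[0,\lambda^*)$, which proves (ii).

The decay in (i) follows from Theorem~\ref{T1}, as $\alpha$ is arbitrary, or from Theorem~\ref{T2} and \eqref{eq:U}. It is uniform in $\lambda<\lambda^*$. The increasing limit in (iii) is locally integrable by Lemma~\ref{L:mass}, and it solves the integral equation by monotone convergence. It agrees with $u^{\lambda^*}$ before the blow-up time by continuous dependence. It also inherits the uniform bounds for large $t$, and is then classical by parabolic regularity.
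\end{proof}

We close with three examples, in which $p>p_S$.

First, let $f(u)=u^p\exp(u^m)$ with $m\ge1$, or $f(u)=u^p\exp(e^u)$, or $f(u)=u^p+u^m$ with $m>p$. These satisfy \eqref{eq:f1} and \eqref{eq:f2}, and $F^{-1}(t)\simeq t^{-1/(p-1)}$ as $t\to\infty$. Thus every global solution in $\R^N$ with $u_0=o(|x|^{-2/(p-1)})$ decays faster than $t^{-1/(p-1)}$. For data supported in $B_R$, all finite blow-up times for all these equations are bounded by the same number $C_*R^2$.

The other two examples are the nonlinearities considered in \cite{FI}. Let
\[
f(u)=u^p[\log(e+1/u)]^{-m},\qquad m>0,
\]
near $u=0$, extended in any way compatible with \eqref{eq:f1} and \eqref{eq:f2}. Then $F^{-1}(t)\simeq t^{-1/(p-1)}(\log t)^{m/(p-1)}$. Condition \eqref{eq:tail} is the critical decay found in \cite{FI}, with a small constant. Theorem~\ref{T1} shows that every global solution with such a tail eventually obeys the quasi self-similar upper bound, whatever its size at earlier times.

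Finally, let $f(u)=e^{-1/u}$ near $u=0$, extended in the same manner. Then $F^{-1}(t)\sim1/\log t$. If $u_0=o(1/\log|x|)$, every global solution satisfies $\|u(t)\|_\infty=o(1/\log t)$, and the threshold solution blows up in finite time. In this example the tail condition \eqref{eq:tail} is stronger than the critical decay of \cite{FI}.

\end{document}
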